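\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNoNum}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title[Betti numbers and doubly exponential Markov degrees]{Betti numbers of Stanley-Reisner rings force doubly exponential Markov degrees}
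\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simplicial complex determines both a Stanley-Reisner ring and a hierarchical model for contingency tables. Petrovi\'c and Stokes attached a Markov move of degree $2^j$ to a non-zero $j$-th row in the Betti diagram of the ring, and asked for a better bound when the variables are not binary.

We determine the optimal bound up to a constant in the exponent. If every variable has at least $m\geq 3$ states, a non-zero $j$-th row forces a minimal Markov move of degree at least $2^{c_m j(m-1)^j}$, and equations of smaller degree do not even define the model as a set. For this set-theoretic degree, and for every $m\geq 2$, the boundary of the $j$-simplex is exactly extremal.
\end{abstract}

\maketitle

\section{Introduction}

Exact goodness-of-fit tests for log-linear models are carried out by a random walk on the tables with given sufficient statistics. The steps of the walk form a Markov basis, and by the theorem of Diaconis and Sturmfels \cite{DS} a Markov basis is the same thing as a binomial generating set of the toric ideal of the model. The largest degree of a minimal generator, the \emph{Markov width}, measures how large the steps have to be.

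In a hierarchical model the sufficient statistics are the margins indexed by the faces of a simplicial complex $\Delta$. We write $d_v\geq 2$ for the number of states, or \emph{levels}, of the variable at the vertex $v$, and $\mu(\Delta,d)$ for the Markov width. Large moves are known for particular families of models. For three-way tables they appear as the number of levels grows \cite{DO,BO}. For binary tables they appear for complete graphs \cite{DeS,KNP} and for certain logit models \cite{Su1}. The smallest degree of a move is known for all complexes \cite{Ka,PS}.

A lower bound on the width in terms of an arbitrary complex was given by Petrovi\'c and Stokes. Their main theorem \cite[Theorem 4.4]{PS} states that a non-zero Betti number $\beta_{i,i+j}$ of the Stanley-Reisner ring $R/I_\Delta$ forces a minimal Markov move of degree $2^j$. As a bound on the width this is sharp for binary variables, as the boundary $\Sigma_j$ of the $j$-simplex shows. It does not depend on $d$, and they ask what can be said when there are more than two levels \cite[Problem 6.6]{PS}.

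We answer this question. Our bound holds already for the least degree $\nu(\Delta,d)$ of equations that cut out the model in the probability simplex. We write $(\Sigma_j,m)$ for the model on $\Sigma_j$ with $m$ levels at each vertex.

\begin{thmNoNum}[Theorem~\ref{thm:main}]
Suppose that $\beta_{i,i+j}(R/I_\Delta)\neq 0$ over some field, where $j\geq 1$, and that $d_v\geq m\geq 2$ for all $v$. Then
\[
\mu(\Delta,d)\ \geq\ \nu(\Delta,d)\ \geq\ \nu(\Sigma_j,m).
\]
Here $\nu(\Sigma_j,2)=2^j$, while for each $m\geq 3$ there are constants $c_m,C_m>0$ with
\[
2^{c_m\, j(m-1)^j}\ \leq\ \nu(\Sigma_j,m)\ \leq\ \mu(\Sigma_j,m)\ \leq\ 2^{C_m\, j(m-1)^j}.
\]
\end{thmNoNum}

The complex $\Sigma_j$ satisfies the hypothesis. Hence the bound on $\nu$ is exactly optimal, and the bound on $\mu$ is optimal up to the constant in the exponent. Corollary~\ref{cor:explicit} gives a smaller bound with no unspecified constant, which also allows the numbers of levels to differ. For $m\geq3$ and $j\geq 3$ it reads $\nu(\Delta,d)\geq 2^{j+(m-1)^{j-3}}$.

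The proof has two independent parts. In Sections~\ref{sec:models}--\ref{sec:comparison} we reduce $\Delta$ to $\Sigma_j$. Vertex deletion and edge contraction, the usual operations for this purpose \cite{DeS,Su2}, do not suffice, and we introduce a more general one, called folding. In Section~\ref{sec:moves} we construct large moves for $\Sigma_j$.

We do not use \cite[Theorem 4.4]{PS}. The induction step in its proof has a gap, which we describe in Section~\ref{sec:open}. Our argument proves the resulting bound $\mu\geq 2^j$ for all complexes. It produces a move of degree exactly $2^j$ in the cases covered by Proposition~\ref{prop:exact}, but we do not settle that assertion in general.

\begin{ex}
Let $\Delta$ be the boundary of the octahedron, with three levels at each vertex. The non-zero rows of the Betti diagram are $0,1,2,3$, so the largest degree predicted in \cite{PS} is $8$. Proposition~\ref{prop:exact} and Example~\ref{ex:h} give a minimal move of degree $18$. For a triangulated $9$-sphere with three levels at each vertex, the bound rises from $2^{10}$ to $2^{138}$.
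\end{ex}

\section{Equations of hierarchical models}\label{sec:models}

Let $\Delta$ be a simplicial complex on $V$. We assume that every element of $V$ is a vertex, since a variable lying in no face can be summed out. Let $X=\prod_{v\in V}X_v$, with $|X_v|=d_v$, be the set of \emph{cells}. For $F\subseteq V$, the \emph{$F$-margin} of a table $u\in\RR^X$ is obtained by summing over the coordinates outside $F$. For $u,u'\in\NN^X$ we write $u\sim u'$ if their $F$-margins agree for all $F\in\Delta$. The equivalence classes are the \emph{fibers}.

The toric ideal of the model is spanned by the binomials $p^u-p^{u'}$ with $u\sim u'$. The degrees of its minimal generators are the \emph{Markov degrees}. Join two tables of a fiber when their supports meet. It is standard that the fiber contributes a minimal generator exactly when this graph is disconnected.

The zeros of the toric ideal in the probability simplex form the closure of the parametrized model \cite[Theorem 3.2]{GMS}. To describe this set one need not generate the ideal; see \cite{GMS,RKA}.

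\begin{defn}
Let $\nu(\Delta,d)$ be the least $D$ with the following property: if $p\in\RR_{\geq0}^X$ satisfies $p^u=p^{u'}$ for all $u\sim u'$ of degree at most $D$, then it does so for all $u\sim u'$.
\end{defn}

Clearly $\nu(\Delta,d)\leq\mu(\Delta,d)$. To compare two models, consider a set $Y\subseteq X$ and a map $\pi\colon Y\to X'$. For a table $u$ supported on $Y$, let $\pi_*u$ be the table on $X'$ obtained by summing over preimages. For a table $w$ on $X'$, let $\pi^*w$ equal $w\circ\pi$ on $Y$ and $0$ elsewhere.

\begin{defn}
The model $(\Delta,d)$ \emph{dominates} $(\Delta',d')$ \emph{with multiplicity} $k\geq1$ if there are $Y\subseteq X$ and a $k$-to-one surjection $\pi\colon Y\to X'$ such that:
\begin{enumerate}[(i)]
\item if $u\sim u'$ and $u$ is supported on $Y$, then so is $u'$, and $\pi_*u\sim\pi_*u'$;
\item if $w\sim w'$, then $\pi^*w\sim\pi^*w'$.
\end{enumerate}
\end{defn}

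Composing the maps shows that domination is transitive and that multiplicities multiply.

\begin{lemma}\label{lem:transfer}
If $(\Delta,d)$ dominates $(\Delta',d')$, then $\nu(\Delta,d)\geq\nu(\Delta',d')$. If the multiplicity is $1$, then every Markov degree of $(\Delta',d')$ is a Markov degree of $(\Delta,d)$.
\end{lemma}

\begin{proof}
Put $D=\nu(\Delta,d)$. Let $p'\geq0$ satisfy the binomials of degree at most $D$ of the second model, and put $p=\pi^*p'$. Take $u\sim u'$ of degree at most $D$. By (i), either neither table is supported on $Y$, and then $p^u=0=p^{u'}$, or both are, and then
\[
p^u=(p')^{\pi_*u}=(p')^{\pi_*u'}=p^{u'}.
\]
So $p$ satisfies all binomials of the first model. For $w\sim w'$, condition (ii) now gives
\[
\bigl((p')^{w}\bigr)^k=p^{\pi^*w}=p^{\pi^*w'}=\bigl((p')^{w'}\bigr)^k .
\]
Taking non-negative $k$-th roots proves the first claim. If $k=1$, then $\pi^*$ maps each fiber of the second model bijectively onto a fiber of the first, and preserves its degree and its graph.
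\end{proof}

\begin{defn}
Let $\rho\cup\{v\}$ be a face of $\Delta$, with $\rho\neq\emptyset$ and $v\notin\rho$. The \emph{fold} $\Delta/(v,\rho)$ is the following complex on $V\setminus\rho$:
\[
\Delta|_{V\setminus\rho}\ \cup\ \bigl\{G\cup\{v\}\ :\ G\subseteq V\setminus(\rho\cup\{v\}),\ G\cup\rho\in\Delta\bigr\}.
\]
\end{defn}

When $|\rho|=1$ this is the contraction of an edge. For deletion and contraction, the constructions in the next lemma are those of \cite{DeS} and \cite[Lemma 2.1]{Su2}.

\begin{lemma}\label{lem:operations}
A model dominates those obtained from it by the following operations.
\begin{enumerate}[\rm(a)]
\item Lowering the $d_v$, or restricting $\Delta$ to a subset of $V$. The multiplicity is $1$.
\item Passing to $\Delta/(v,\rho)$, if all vertices of $\rho\cup\{v\}$ have $m$ levels. The multiplicity is $m^{|\rho|-1}$.
\item Passing from $\Sigma_j$ to $\Sigma_{j-1}$, for $j\geq2$, by replacing two vertices with $m$ levels by a single one. The multiplicity is $m$.
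\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $Y$ be a sub-box of $X$, with a single level at each deleted vertex. The margins at the vertices decide whether a table is supported on $Y$, and (i) and (ii) follow.

For (b), put $T=\rho\cup\{v\}$ and identify the levels of its vertices with $\ZZ/m$. Let
\[
Y=\Bigl\{x\in X: x_v=\sum_{a\in\rho}x_a\Bigr\},
\]
and let $\pi$ forget the coordinates in $\rho$. The $T$-margin decides whether $u$ is supported on $Y$. If it is, and $G\cap T=\emptyset$, then the $(G\cup\rho)$-margin of $u$ determines its $(G\cup\{v\})$-margin. This gives (i).

For (ii), take $F\in\Delta$ and put $G=F\setminus T$. If $v\in F$ or $\rho\subseteq F$, then $G\cup\{v\}$ is a face of the fold, and the margin of $w$ on this face determines the $(G\cup T)$-margin of $\pi^*w$. Otherwise $F\cap T$ is a proper subset of $\rho$. The number of ways to complete given levels on $F\cap T$ to levels on $\rho$ with a given sum is then a constant. So the $G$-margin of $w$ determines the $F$-margin of $\pi^*w$.

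For (c), let $Y=X$ and let $\pi$ add the two coordinates modulo $m$. Two tables have the same margins for a simplex boundary exactly when their difference sums to zero on every coordinate line. Both $\pi_*$ and $\pi^*$ preserve this property.
\end{proof}

\section{Syzygies and folds}\label{sec:folds}

Fix a field $K$ and let $R=K[x_v:v\in V]$. The Stanley-Reisner ideal $I_\Delta\subseteq R$ is generated by the squarefree monomials whose supports are not faces. Hochster's formula \cite[Corollary 5.12]{MS} says that
\[
\beta_{i,i+j}(R/I_\Delta)=\sum_{|\sigma|=i+j}\dim_K\tH_{j-1}(\Delta|_\sigma;K).
\]
The topological input to our argument is that homology can be carried along deletions and folds until a simplex boundary is reached.

\begin{prop}\label{prop:fold}
Let $\tH_{j-1}(\Delta;K)\neq0$ with $j\geq1$, and suppose that $\Delta$ is not the boundary of a simplex. Then some proper restriction of $\Delta$, or some fold of a restriction of $\Delta$, has non-zero reduced homology in a degree at least $j-1$.
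\end{prop}

\begin{proof}
We may assume that $\tH_{j-1}$ vanishes for all proper restrictions. We claim that there are a set $B$ and distinct vertices $v,r\notin B$ with
\begin{equation}\label{eq:exchange}
B\cup\{v\}\in\Delta,\qquad B\cup\{r\}\notin\Delta .
\end{equation}
Otherwise every set with as many elements as a face is a face. Then $\Delta$ consists of all sets of size at most $j$, and $|V|\geq j+2$. Its restriction to $j+1$ vertices contradicts our assumption.

If a family $\cF$ of sets is the difference of a simplicial complex and a subcomplex, let $C(\cF)$ be the relative chain complex, with basis $\cF$, graded by \emph{cardinality}. Let $h_t(\cF)$ be its homology. Since the star of a vertex is a cone, we have
\begin{equation}\label{eq:star}
h_t(\Gamma\setminus\st_\Gamma(v))\cong\tH_{t-1}(\Gamma;K)
\end{equation}
for every complex $\Gamma$ with $v$ as a vertex. For $\tau\subseteq B$ put
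\[
\cF_\tau=\{F\in\Delta: v\notin F,\ (F\setminus\tau)\cup\{v\}\notin\Delta\},
\qquad \cF^r_\tau=\{F\in\cF_\tau:r\in F\}.
\]
For $\tau\subseteq\tau'$ there are quotient maps $C(\cF_\tau)\to C(\cF_{\tau'})$. With the usual alternating signs they form a double complex
\[
\bigoplus_{|\tau|=1}C(\cF_\tau)\longrightarrow\bigoplus_{|\tau|=2}C(\cF_\tau)\longrightarrow\cdots .
\]
Let $T$ be its total complex, in which $F\in\cF_\tau$ has degree $|F|-|\tau|+1$. Define $T^r$ in the same way from the families $\cF_\tau^r$. The quotient maps give a commutative square of chain maps
\[
\begin{array}{ccc}
C(\cF_\emptyset)&\longrightarrow&T\\
\big\downarrow&&\big\downarrow\\
C(\cF^r_\emptyset)&\longrightarrow&T^r .
\end{array}
\]

By \eqref{eq:star}, $h_j(\cF_\emptyset)\neq0$. The homology in degree $j$ of the kernel of the left map is $\tH_{j-1}(\Delta|_{V\setminus\{r\}};K)=0$. So the left map is injective on homology in degree $j$.

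The bottom map is a quasi-isomorphism. Indeed, the rows of the augmented double complex split as a direct sum, over $F\in\cF^r_\emptyset$, of the augmented cochain complexes of the simplicial complexes $\{\tau\subseteq B:F\in\cF_\tau\}$. Since $r\in F\in\Delta$, \eqref{eq:exchange} gives a vertex $a\in B\setminus F$. The complex belonging to $F$ is a cone with apex $a$, so the rows are exact.

It follows that $T$ has non-zero homology in degree $j$. Filtering by $|\tau|$, we find a non-empty $\tau\subseteq B$ with $h_{j+|\tau|-1}(\cF_\tau)\neq0$. Put $W=V\setminus(\tau\cup\{v\})$ and
\[
\cG=\{G\subseteq W:G\in\Delta,\ G\cup\{v\}\notin\Delta\},\qquad
\cE=\{G\cup\rho:G\in\cG,\ \rho\subseteq\tau\}.
\]
The complex $C(\cE)$ is acyclic, being the tensor product of $C(\cG)$ with the augmented chain complex of the simplex $\tau$. The family $\cF_\tau=\cE\cap\Delta$ spans a subcomplex. Hence $h_{j+|\tau|}(\cE\setminus\Delta)\neq0$. Filtering this quotient by $|\rho|$, we find $\rho\subseteq\tau$ with
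\[
h_{j+|\tau|-|\rho|}(\cG_\rho)\neq0,\qquad\text{where }\ \cG_\rho=\{G\in\cG:G\cup\rho\notin\Delta\}.
\]
Here $\rho\neq\emptyset$, because $\cG_\emptyset$ is empty, and $\rho\cup\{v\}\in\Delta$ by \eqref{eq:exchange}. Let $\Gamma=(\Delta|_{W\cup\rho\cup\{v\}})/(v,\rho)$. Then $\cG_\rho=\Gamma\setminus\st_\Gamma(v)$, so \eqref{eq:star} gives $\tH_{j-1+|\tau|-|\rho|}(\Gamma;K)\neq0$.
\end{proof}

\begin{ex}\label{ex:pentagon}
Edge contractions cannot replace folds. Take a $5$-cycle and replace each vertex by two adjacent twins. Let $\Delta$ consist of the sets whose complements are not cliques in this graph on ten vertices. By Alexander duality, $\tH_6(\Delta;K)\neq0$. If $\rho$ has one vertex in each of the two twin pairs opposite to $v$, then $\Delta/(v,\rho)=\Sigma_7$, because no vertex is adjacent to all of $\rho\cup\{v\}$.

There are four ways to lose two vertices by deletions and contractions. For the result to be $\Sigma_7$, two deletions require an edge of the graph lying in no triangle. A deletion and a contraction require two non-adjacent vertices whose common neighborhood has an isolated vertex. Contracting a triple requires three pairwise adjacent vertices that are not a clique, and contracting two pairs requires an induced $4$-cycle. The graph has none of these.
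\end{ex}

\section{From Betti diagrams to simplex boundaries}\label{sec:comparison}

In this section $j\geq1$, and $\sigma$ is a set of $i+j$ vertices with $\tH_{j-1}(\Delta|_\sigma;K)\neq0$. Such a set exists exactly when $\beta_{i,i+j}(R/I_\Delta)\neq0$. Let $e=(e_0\leq\dots\leq e_j)$ list the $j+1$ smallest of the numbers $d_v$, $v\in\sigma$.

\begin{theorem}\label{thm:comparison}
The model $(\Delta,d)$ dominates $(\Sigma_j,e)$. In particular, $\nu(\Delta,d)\geq\nu(\Sigma_j,e)$. If $d_v=m$ for all $v\in\sigma$, the multiplicity can be taken to be at most $m^{\max(i-2,0)}$.
\end{theorem}

\begin{proof}
Restrict to $\sigma$ and apply Proposition~\ref{prop:fold} repeatedly. Before each fold, lower the numbers of levels on $\rho\cup\{v\}$ to their minimum. Each step removes vertices, so we arrive at $\Sigma_{j'}$ for some $j'\geq j$. Now apply Lemma~\ref{lem:operations}(c) $j'-j$ times, lowering levels in the same way. At every stage the numbers of levels form a sub-multiset of $(d_v)_{v\in\sigma}$. A final lowering therefore gives $(\Sigma_j,e)$, and Lemmas~\ref{lem:transfer} and~\ref{lem:operations} apply.

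Suppose that $d_v=m$ on $\sigma$. If the multiplicity is $k$, the set $Y$ consists of $km^{j+1}$ of the $m^{i+j}$ cells of the model on $\sigma$. So $k=1$ if $i=1$. If $i\geq2$, then $\Delta|_\sigma$ is not a simplex boundary, and at least one deletion or fold takes place. This leaves at most $m^{i+j-1}$ cells, so $k\leq m^{i-2}$.
\end{proof}

We can also locate individual Markov degrees.

\begin{prop}\label{prop:exact}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The model $(\Delta,d)$ has a Markov degree $D$ with $2^j\leq D\leq 2^{j+\max(i-2,0)}$.
\item Suppose that some $(j-1)$-cycle of $\Delta|_\sigma$ has a facet of $\Delta|_\sigma$ in its support, as is the case when $\dim\Delta|_\sigma=j-1$. Then every Markov degree of $(\Sigma_j,e)$, and in particular $2^j$, is a Markov degree of $(\Delta,d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The moves of $(\Sigma_j,2)$ are the integer multiples of the alternating table $g=g^+-g^-$, which has degree $2^j$. By Lemma~\ref{lem:operations}(a) and Theorem~\ref{thm:comparison}, $(\Delta,d)$ dominates this model with a multiplicity $k\leq2^{\max(i-2,0)}$. Connect $\pi^*g^+$ to $\pi^*g^-$ by moves from a minimal Markov basis. These moves have degree at most $k2^j$. One of them changes the image under $\pi_*$, necessarily by a non-zero multiple of $g$, and so has degree at least $2^j$. This proves (a).

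For (b), let $z$ be the cycle and $U$ the facet. Write $z=cU+\sum_Cz_C$, where $c\ne0$, $C$ runs over the vertex sets of the components of $\Delta|_{\sigma\setminus U}$, and $z_C$ collects the faces that meet $C$. Each $\partial z_C$ is a cycle supported on subsets of $U$, and hence a multiple of $\partial U$. For some $C$ this multiple is non-zero. Then every set $U\setminus\{u\}$, $u\in U$, forms a face with some vertex of $C$, while $U$ does not. Restricting to $U\cup C$ and contracting a spanning tree of $C$, with levels lowered as before, gives $(\Sigma_j,e)$ with multiplicity $1$. Now use Lemma~\ref{lem:transfer}.
\end{proof}

\section{Constructing large moves}\label{sec:moves}

It remains to estimate $\nu(\Sigma_j,e)$. A \emph{slice} of a box is obtained by fixing some coordinates, and a \emph{line} by fixing all but one. In this section all tables are real and have zero sum on every line, unless they are stated to be non-negative. A \emph{circuit} is a non-zero table of minimal support. Every table whose support is contained in that of a circuit is a multiple of it, and the tables vanishing on a given set of cells are spanned by the circuits among them. We scale circuits to have coprime integer entries. If $f$ is a circuit, so are the tables obtained by padding $f$ with zeros, by permuting coordinates or levels, and by forming $(f,-f)$ along a new coordinate.

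\subsection{An explicit bound}

The first lemma is a set-theoretic form of the Lawrence lifting \cite[Theorem 7.1]{St}, which Sullivant \cite{Su1} used in a similar way to produce moves with large entries.

\begin{lemma}\label{lem:lawrence}
If $f$ is a circuit of format $e_1\times\dots\times e_j$, then
\[
\nu\bigl(\Sigma_j,(2,e_1,\dots,e_j)\bigr)\geq\|f\|_1\geq2^j\|f\|_\infty .
\]
Moreover, $\|f\|_1$ is a Markov degree of this model.
\end{lemma}

\begin{proof}
The move $g=(f,-f)$ has degree $\|f\|_1$. Let $S$ be its support, and let $p$ equal $\exp(g)$ on $S$ and $0$ elsewhere. Take non-negative integer tables $u\sim u'$ of degree less than $\|f\|_1$. The margin that forgets the binary coordinate shows that both or neither are supported on $S$. If neither is, then $p^u=0=p^{u'}$. If both are, then $u-u'$ is an integer multiple of $g$, so $u=u'$. On the other hand $p^{g^+}/p^{g^-}=\exp(\|g\|_2^2)\neq1$. So the binomial of $g$ does not vanish at a common non-negative zero of all binomials of smaller degree. This proves the first inequality and the last claim.

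For the second inequality, fix one coordinate so that the slice contains a largest entry. The parallel slices add up to its negative, so $\|f\|_1$ is at least twice the norm of this slice. Now use induction on $j$.
\end{proof}

\begin{ex}\label{ex:h}
Let $h$ be the $3\times3\times3$ table with slices
\[
\begin{bmatrix}1&-1&0\\-1&1&0\\0&0&0\end{bmatrix},\qquad
\begin{bmatrix}1&0&-1\\0&-1&1\\-1&1&0\end{bmatrix},\qquad
\begin{bmatrix}-2&1&1\\1&0&-1\\1&-1&0\end{bmatrix}.
\]
The first two slices are circuits, and the central zero of the third fixes their ratio. So $h$ is a circuit, with $\|h\|_1=18$.
\end{ex}

Say that a circuit has \emph{ratio} $\kappa\geq2$ if the non-zero entries on some line in the last direction are $1$, $-\kappa$ and $\kappa-1$. Thus $h$ has ratio $2$.

\begin{lemma}\label{lem:power}
Let $f$ be a circuit of ratio $\kappa$ on a box $X$ whose last coordinate has at least $q+1\geq3$ levels. Then there is a circuit of ratio $\kappa^q$ on $X\times\{0,\dots,q\}$.
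\end{lemma}

\begin{proof}
Label $q+1$ cells of the distinguished line by $\ZZ/q\cup\{\infty\}$. For $1\leq t\leq q$, permute the levels of the last coordinate of $f$ to get a circuit $f_t$ with entries $1,-\kappa,\kappa-1$ in the cells $t-1,t,\infty$. Let $g$ have the slice $\kappa^{t-1}f_t$ at level $t$, and minus the sum of these at level $0$. The slice at level $0$ vanishes in the cells $1,\dots,q-1$.

A table supported in $\supp g$ has slices $c_tf_t$ at the levels $t\geq1$, and these zeros force $c_{t+1}=\kappa c_t$. So $g$ is a circuit. Its non-zero entries above the cell $0$ are $1$, $-\kappa^q$ and $\kappa^q-1$.
\end{proof}

\begin{cor}\label{cor:explicit}
In the setting of Section~\ref{sec:comparison}, suppose that $j\geq3$ and $e_{j-2}\geq3$. Then
\[
\mu(\Delta,d)\geq\nu(\Delta,d)\geq2^{\,j+(e_1-1)(e_2-1)\cdots(e_{j-3}-1)}.
\]
\end{cor}

\begin{proof}
Place $h$ in a box of format $e_j\times e_{j-1}\times e_{j-2}$, and add coordinates with $e_{j-3},\dots,e_1$ levels in this order. Use Lemma~\ref{lem:power} as long as there are at least three levels, and pass from $f$ to $(f,-f)$ afterwards. Then apply Lemma~\ref{lem:lawrence}, Lemmas~\ref{lem:transfer} and~\ref{lem:operations}(a), and Theorem~\ref{thm:comparison}.
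\end{proof}

\subsection{Gaining the factor \texorpdfstring{$j$}{j}}

Lemma~\ref{lem:power} raises a ratio $\kappa$ to the power $q^n$ at the price of $n$ new coordinates. To do better, we take two groups of $n$ coordinates, each of which produces the ratio $\kappa$, and let each group serve as the new coordinates for the other. This gives a power close to $2q^n$.

Fix $m=q+1\geq3$, and put $s=4q+6$ and $L=\{0,\dots,q\}$. Let $\cA_n$ be the space of tables on $L^n$, so that $\cA_{n+n'}=\cA_n\otimes\cA_{n'}$. Let $\cA_n(Z)$ be the subspace of tables vanishing on $Z\subseteq L^n$. Call the cells of $\{1,\dots,q\}^n$ \emph{interior}. The interior entries of $g\in\cA_n$ can be chosen freely, and they determine the others by
\begin{equation}\label{eq:interior}
g(x)=\pm\sum_y g(y).
\end{equation}
Here $y$ runs over the interior cells that agree with $x$ wherever $x$ is non-zero, and the sign depends only on $x$.

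Let $o\in L^s$ be the zero vector and let $r_1,\dots,r_s\in L^s$ be the unit vectors. For an integer $\kappa\ne0$ put
\[
H_\kappa=\{g\in\cA_s:g(r_s)=\kappa\, g(r_{s-1})\}.
\]
For $n>s$, let $P$ be the slice $L^s\times\{(2,1,\dots,1)\}$ of $L^n$. We identify $P$ with $L^s$.

\begin{defn}
The integer $\kappa$ is \emph{realized in dimension $n$} if there is a set $Z\subseteq L^n$ such that restriction to $P$ maps $\cA_n(Z)$ onto $H_\kappa$.
\end{defn}

By symmetry, any $s$-dimensional slice, with any ordering of its free coordinates, could be used in place of $P$. We may also assume that $\cA_n(Z)\to H_\kappa$ is bijective. Indeed, if $g\neq0$ lies in the kernel, adding a cell of $\supp g$ to $Z$ shrinks the kernel and keeps the image.

\begin{lemma}\label{lem:base}
The number $2$ is realized in dimension $s+2$.
\end{lemma}

\begin{proof}
The circuit $h$ has entries $-1$ and $-2$ in two cells that differ in exactly two coordinates. By adding coordinates and applying a symmetry we get a circuit $f\in\cA_s$ with $f(r_s)=2f(r_{s-1})\neq0$. Let $Z\subseteq L^s\times L$ consist of the cells $(x,1)$ with $x\notin\supp f$, the cells $(x,t)$ with $t\geq3$, and the two cells $(r_{s-1},0)$ and $(r_s,0)$. For a table vanishing on $Z$, the slice at level $1$ is a multiple of $f$. The only condition on the slice at level $2$ is that it cancel this multiple at $r_{s-1}$ and $r_s$. So $2$ is realized in dimension $s+1$. Since restriction from $\cA_{s+2}$ to a slice $L^{s+1}$ is onto $\cA_{s+1}$, it is also realized in dimension $s+2$.
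\end{proof}

We now chain together the relations on many parallel slices. Consider the two cells $\alpha=(r_{s-2},r_{s-2})$ and $\omega=(r_1,o)$ of $L^s\times L^s$.

\begin{lemma}\label{lem:chain}
Let $n\geq s+2$ and $N=q^n-q^{s+1}$, and let $(\xi,\eta)$ be $(\alpha,\omega)$ or $(\omega,\alpha)$. There is a set $W\subseteq L^s\times L^n$ such that restriction to $L^s\times P$ maps $\{F\in H_\kappa\otimes\cA_n:F|_W=0\}$ onto
\[
\{G\in H_\kappa\otimes\cA_s:G(\eta)=\pm\kappa^NG(\xi)\},
\]
for one fixed choice of the sign.
\end{lemma}

\begin{proof}
\emph{Local tables.} Let $\delta_0,\dots,\delta_q$ be the standard basis of $\RR^L$. For $a\neq b$ define $Q_{a,b}=-\phi_1\otimes\dots\otimes\phi_s\in\cA_s$, where $\phi_c=\delta_0-\delta_1$ for $c\in\{a,b\}$ and $\phi_c=\delta_0-\delta_2$ otherwise. Then $Q_{a,b}$ equals $1$ at $r_a$ and $r_b$, and vanishes at the other $r_c$.

If $a,b,a',b'$ are distinct, every table supported in $\supp Q_{a,b}\cup\supp Q_{a',b'}$ is a linear combination of these two tables. To see this, slice along coordinate $a$. The slices at levels $1$ and $2$ are each supported on a $2\times\dots\times2$ box, so they are multiples of the corresponding slices of $Q_{a,b}$ and $Q_{a',b'}$. They determine the slice at level $0$.

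\emph{A path.} The reflected Gray code lists the interior cells of $L^n$ so that consecutive cells differ in one coordinate. Its first $q^{s+1}$ cells are those whose last $n-s-1$ coordinates equal $1$, and a coordinate changes only while all earlier coordinates lie in $\{1,q\}$. Discard the first $q^{s+1}$ cells. What remains is a path of $N$ cells outside $P$.

The line through two consecutive cells of this path contains no interior cell of $P$. If its direction is at most $s+1$, this holds because the last $n-s-1$ coordinates are constant on the line and not all $1$. If its direction is larger and $q\geq3$, it holds because coordinate $s+1$ is not $2$. If $q=2$, the two cells are the only interior cells of the line.

Permute the non-zero levels of coordinate $s-2$ so that one end of the path has level $1$ there. This preserves the properties above. Attach that end to $\alpha$ and the other end to $\omega$. Number the cells $y_1,\dots,y_N$, starting from the end attached to $\xi$, and let $\ell_t$ be the line through $y_t$ and $y_{t+1}$.

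\emph{A coloring.} On the set $\{1,\dots,N-1\}$ draw an arc from $t$ to $t'\neq t$ if $y_{t'}$ or $y_{t'+1}$ lies on $\ell_t$. All out-degrees are at most $2q$, so every subgraph has a vertex of total degree at most $4q$. Hence there is a proper coloring $t\mapsto a_t$ with the $4q+2$ colors $2,\dots,s-3$. Define $a_0,a_N\in\{1,s-2\}$ by writing $\xi=(r_{a_0},u)$ and $\eta=(r_{a_N},u')$.

\emph{The zeros.} An element $F\in H_\kappa\otimes\cA_n$ is a free choice of slices $F(\cdot,y)\in H_\kappa$ for interior $y$. We impose three kinds of zeros.

First, we require $F(\cdot,y)=0$ for the interior cells $y$ that lie neither in $P$ nor on the path. We require $F(\cdot,y_t)$ to vanish outside $\supp Q_{a_{t-1},s-1}\cup\supp Q_{s,a_t}$. As this slice lies in $H_\kappa$, the condition says that
\[
F(\cdot,y_t)=c_t\,(Q_{a_{t-1},s-1}+\kappa\,Q_{s,a_t})\qquad\text{for some }c_t\in\RR .
\]

Second, for $1\leq t<N$ we require $F(r_{a_t},\bar y_t)=0$, where $\bar y_t$ is the non-interior cell of $\ell_t$. By the choice of the path and the coloring, only $y_t$ and $y_{t+1}$ contribute to the sum \eqref{eq:interior}. So the condition says that $c_{t+1}=-\kappa c_t$.

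Third, we require $F$ to vanish at $\bigl(r_{a_0},(u,0,\dots,0)\bigr)$ and at $\bigl(r_{a_N},(u',0,\dots,0)\bigr)$. Let $G$ be the restriction of $F$ to $L^s\times P$. In the sum \eqref{eq:interior} for the first of these cells, the cells of $P$ contribute $\pm G(\xi)$, and the only other contribution is $c_1$, from $y_1$. So the condition says that $c_1=\pm G(\xi)$. In the same way the second says that $G(\eta)=\pm\kappa c_N$.

Thus $G\in H_\kappa\otimes\cA_s$ extends to a table with all these zeros exactly when these equations for $c_1,\dots,c_N$ can be solved, that is, when $G(\eta)=\pm\kappa^NG(\xi)$.
\end{proof}

We will need the following independence statement. Put
\[
H^\circ=\{g\in\cA_s:g(r_{s-1})=g(r_s)=0\}\subseteq H_\kappa,\qquad P'=L^{s/2}\times\{0\}^{s/2}\subseteq L^s .
\]
The entries of $g\in\cA_s$ on $\{0,\dots,q-1\}^s$ can be chosen freely, and the cells $r_{s-2},r_{s-1},r_s$ lie in this set but not in $P'$. So $g\mapsto(g|_{P'},g(r_{s-2}))$ maps $H^\circ$ onto $\cA_{s/2}\oplus\RR$. Taking the tensor square, we see that
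\begin{equation}\label{eq:onto}
H^\circ\otimes H^\circ\longrightarrow\cA_s\oplus\RR,\qquad G\longmapsto\bigl(G|_{P'\times P'},\,G(\alpha)\bigr)
\end{equation}
is onto. Note that $\omega\in P'\times P'$.

\begin{lemma}\label{lem:double}
Let $n\geq s+2$ and $N=q^n-q^{s+1}$. If $\kappa$ is realized in dimension $n$, then one of $\pm\kappa^{2N}$ is realized in dimension $2n$.
\end{lemma}

\begin{proof}
Choose $Z$ so that $\cA_n(Z)\to H_\kappa$ is bijective, with inverse $E$. Let $W_1\subseteq P\times L^n$ be the set from Lemma~\ref{lem:chain} for the order $(\omega,\alpha)$. Let $W_2\subseteq L^n\times P$ be the transpose of the set for the order $(\alpha,\omega)$. Put
\[
Z^*=(Z\times Z)\cup W_1\cup W_2\cup(\{r_{s-1},r_s\}\times P)\cup(P\times\{r_{s-1},r_s\}).
\]
We claim that the restrictions to $P\times P$ of the tables in $\cA_{2n}(Z^*)$ are exactly the tables $G\in H^\circ\otimes H^\circ$ with
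\begin{equation}\label{eq:two}
G(\alpha)=\pm\kappa^NG(r_1,o),\qquad G(o,r_1)=\pm\kappa^NG(\alpha),
\end{equation}
where the signs are those given by Lemma~\ref{lem:chain}.

Let $F\in\cA_{2n}(Z^*)$. Its restriction $G$ lies in $H^\circ\otimes H^\circ$, by the last two parts of $Z^*$. Consider the table $\varepsilon=F(r_s,\cdot)-\kappa F(r_{s-1},\cdot)\in\cA_n$. For $y\in Z$ we have $F(\cdot,y)\in\cA_n(Z)$, and so $\varepsilon(y)=0$. Thus $\varepsilon\in\cA_n(Z)$. Since $\varepsilon$ also vanishes on $P$, injectivity gives $\varepsilon=0$. Hence $F|_{P\times L^n}\in H_\kappa\otimes\cA_n$, and Lemma~\ref{lem:chain} gives the first relation in \eqref{eq:two}. The second follows by symmetry.

Conversely, let $G\in H^\circ\otimes H^\circ$ satisfy \eqref{eq:two}. By Lemma~\ref{lem:chain}, it extends to some $F_1\in H_\kappa\otimes\cA_n$ vanishing on $W_1$, and to some $F_2\in\cA_n\otimes H_\kappa$ vanishing on $W_2$. Put
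\[
F=(E\otimes\mathrm{id})F_1+(\mathrm{id}\otimes E)F_2-(E\otimes E)G .
\]
Each term vanishes on $Z\times Z$. On $P\times L^n$ the last two terms cancel, so $F$ restricts to $F_1$. Likewise $F$ restricts to $F_2$ on $L^n\times P$. So $F\in\cA_{2n}(Z^*)$, and the claim follows.

Now restrict further to $P'\times P'$. Since \eqref{eq:onto} is onto, the image consists of all tables $G'$ on this slice with $G'(o,r_1)=\pm\kappa^{2N}G'(r_1,o)$. The slice has dimension $s$, and $(r_1,o)$ and $(o,r_1)$ are two of its unit vectors. After reordering the coordinates, the image is $H_{\pm\kappa^{2N}}$.
\end{proof}

\begin{prop}\label{prop:circuit}
There is a constant $c>0$, depending only on $q$, such that for every $j\geq2(s+2)$ the space $\cA_j$ contains a circuit $f$ with $\log_2\|f\|_\infty\geq c\,jq^j$.
\end{prop}

\begin{proof}
Put $n_t=2^t(s+2)$. Lemmas~\ref{lem:base} and~\ref{lem:double} give integers $\kappa_t$, realized in dimension $n_t$, such that the numbers $\gamma_t=\log_2|\kappa_t|/(n_tq^{n_t})$ satisfy
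\[
\gamma_0>0,\qquad\gamma_{t+1}=\gamma_t\,(1-q^{s+1-n_t}).
\]
All the factors are positive and $\sum_tq^{s+1-n_t}<\infty$. So $\gamma_t$ decreases to a limit $\gamma>0$.

Choose $t$ with $j/4<n_t\leq j/2$. Let $Z$ realize $\kappa_t$, and take $W$ from Lemma~\ref{lem:chain} with $n=j-n_t$ and $(\xi,\eta)=(\omega,\alpha)$. Here $N\geq q^n/2$. Consider the tables in $\cA_{n_t}\otimes\cA_n$ that vanish on $Z\times L^n$ and on $W\subseteq P\times L^n$. They all satisfy $F(\alpha)=\pm\kappa_t^NF(\omega)$. By \eqref{eq:onto}, Lemma~\ref{lem:chain} and the choice of $Z$, some of them have $F(\omega)\neq0$. So one of the circuits $f$ among them has $|f(\omega)|\geq1$, and
\[
\log_2|f(\alpha)|\geq N\log_2|\kappa_t|\geq\tfrac12\gamma\, n_tq^j\geq\tfrac18\gamma\, jq^j .\qedhere
\]
\end{proof}

In terms of the dimension $D=q^j$ of $\cA_j$, these entries have size at least $D^{c'D}$ for some $c'>0$. Growth of this order is known for inverses of unrestricted $0/1$ matrices \cite{AV}. Here it is obtained from line sums alone.

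\subsection{The optimal bound}

\begin{theorem}\label{thm:main}
Suppose that $\beta_{i,i+j}(R/I_\Delta)\neq0$ over some field, where $j\geq1$, and that $d_v\geq m\geq2$ for all $v$. Then $\mu(\Delta,d)\geq\nu(\Delta,d)\geq\nu(\Sigma_j,m)$. We have $\nu(\Sigma_j,2)=2^j$, and for $m\geq3$ there is a constant $c_m>0$, independent of $j$, with
\[
2^{c_m\,j(m-1)^j}\ \leq\ \nu(\Sigma_j,m)\ \leq\ \mu(\Sigma_j,m)\ \leq\ m^{(j+1)((m-1)^j+4)/2}.
\]
\end{theorem}

\begin{proof}
The first claim follows from Hochster's formula and Theorem~\ref{thm:comparison}, after lowering all $d_v$ to $m$. The toric ideal of $(\Sigma_j,2)$ is generated by one binomial of degree $2^j$, so $\nu(\Sigma_j,2)=2^j$.

Let $m\geq3$. For $j\geq2(s+2)$, the lower bound follows from Proposition~\ref{prop:circuit} and Lemma~\ref{lem:lawrence}, since $(\Sigma_j,m)$ dominates the model of format $2\times m\times\dots\times m$. For the finitely many smaller $j$ it follows from $\nu(\Sigma_j,m)\geq2^j$ after decreasing $c_m$.

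The upper bound is the standard estimate by minors; compare \cite[Chapter 4]{St}. Let $B$ be the $m\times(m-1)$ matrix with columns $\delta_a-\delta_0$, so that $\det(B^TB)=m$. The columns of $B^{\otimes(j+1)}$ form a basis of $\cA_{j+1}$, with Gram determinant $m^{(j+1)(m-1)^j}$. By the Cauchy--Binet formula, the maximal minors of this matrix are at most $M=m^{(j+1)(m-1)^j/2}$ in absolute value. By Cramer's rule, so are the entries of all circuits.

A minimal Markov move $g$ is a non-negative combination of at most $\dim\cA_{j+1}\leq m^{j+1}$ circuits whose signs conform to those of $g$. No coefficient exceeds $1$, because $g$ is not a sum of two non-zero moves with conforming signs. There are $m^{j+1}$ cells, so $\|g\|_1\leq m^{2(j+1)}M$.
\end{proof}

\section{Exact degrees and open problems}\label{sec:open}

In the last step of the proof of \cite[Theorem 4.4]{PS}, a minimal move $g$ for the link of a vertex is lifted to $(g,-g)$, and the lift is asserted to be minimal for $\Delta$. This depends on the choice of $g$.

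\begin{ex}
Let $\Delta$ be the binary $4$-cycle with edges $12,23,34,14$. The link of $1$ consists of the vertices $2$ and $4$. Writing cells as $x_2x_3x_4$, the binomial $p_{000}p_{101}-p_{001}p_{100}$ is a minimal move $g$ for the link. Its margins on $23$ and $34$ vanish too. So $(g,0)$ and $(0,-g)$ are both moves for $\Delta$, and $(g,-g)$ is not minimal.
\end{ex}

For the $4$-cycle another choice of $g$ works, but the induction hypothesis does not provide such a choice. Proposition~\ref{prop:exact} gives the exact degree $2^j$ when $i\leq2$, and when the homology lies in the top dimension of a restriction, which covers graphs and spheres. Example~\ref{ex:pentagon} shows that deletion and contraction to $\Sigma_j$ cannot cover the remaining cases. We have neither a proof nor a counterexample for them.

\begin{problem}
Does $\beta_{i,i+j}(R/I_\Delta)\neq0$, with $j\geq1$, always force a Markov degree equal to $2^j$?
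\end{problem}

The proof of Lemma~\ref{lem:transfer} extracts a $k$-th root, so it compares zero sets and not ideals. For the Markov width, Theorem~\ref{thm:main} shows that $\Sigma_j$ is extremal only up to a constant in the exponent when $m\geq3$.

\begin{problem}
Under the hypotheses of Theorem~\ref{thm:main}, is $\mu(\Delta,d)\geq\mu(\Sigma_j,m)$?
\end{problem}

Finally, our constant $c_m$ is very small, because the construction starts from the ratio $2$ in dimension $4m+4$.

\begin{problem}
For fixed $m\geq3$, does $\log\mu(\Sigma_j,m)/\bigl(j(m-1)^j\bigr)$ converge as $j\to\infty$, and to what limit?
\end{problem}

\end{document}
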